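\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage[a4paper, margin=2.5cm]{geometry}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\setlist{itemsep=0.1em, topsep=0.3em}

\title{A short proof of probabilistic intuition in Waiter-Client small subgraph games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In each round of the Waiter-Client game on $K_n$ with bias $b$, Waiter offers $b$ new edges and Client keeps one of them. Nenadov proved that for every fixed graph $H$ with at least one edge, Waiter can force Client to build $\Omega(n^{v(H)}/b^{e(H)})$ copies of $H$ whenever $b \le c n^{1/m(H)}$, where $c = c(H) > 0$ and $m(H)$ is the maximum density of $H$. We give a short, self-contained proof. Waiter sorts the edges by how useful they are, cuts the list into blocks of size $O(b)$, and from each block offers the $b$ edges which add the least to a fixed potential. The analysis consists of an averaging argument and one application of the Cauchy-Schwarz inequality. It also recovers the upper bounds on subgraph counts in Nenadov's theorem, and the strategy is deterministic and runs in polynomial time.
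\end{abstract}

\section{Introduction} \label{sec:introduction}

Let $H$ be a fixed graph with at least one edge. The random graph $G(n,p)$ contains $\Theta(n^{v(H)} p^{e(H)})$ copies of $H$ in expectation. Whether it is likely to contain any is decided by the densest part of $H$, that is, by
$$
    m(H) = \max \left\{ e(J)/v(J) \colon J \subseteq H,\ v(J) \ge 1 \right\}.
$$
Extending work of Erd\H{o}s and R\'enyi \cite{ER}, Bollob\'as \cite{Bol} proved the following.

\begin{theorem}
The probability that $G(n,p)$ contains $H$ tends to $0$ if $p \ll n^{-1/m(H)}$, and to $1$ if $p \gg n^{-1/m(H)}$.
\end{theorem}

This note concerns a deterministic counterpart of this result. The \emph{$b$-Waiter-Client game}, which goes back to Beck's Picker-Chooser games \cite{Beck}, is played on a finite set called the \emph{board}. In every round Waiter offers $b$ elements which have never been offered before, and Client keeps one of them. When the board is the edge set of $K_n$, Client ends up with a graph $G$ of density about $1/b$. Waiter wants $G$ to contain many copies of $H$, and Client wants it to contain few.

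The heuristic known as \emph{probabilistic intuition} predicts that under optimal play the number of copies is of the same order as in $G(n,1/b)$. Bednarska-Bzd\k{e}ga, Hefetz, and \L uczak \cite{BHL} confirmed Client's side of this prediction: Client can keep the number of copies at $O(n^{v(H)}/b^{e(H)})$, and can avoid $H$ altogether once $b$ exceeds a large constant times $n^{1/m(H)}$. They conjectured Waiter's side and proved it in a number of cases, including trees. The conjecture was settled by Nenadov \cite{Nen}.

\begin{theorem}[Nenadov] \label{thm:main}
Let $H$ be a graph with $e(H) \ge 1$. There are $c, \gamma > 0$ such that if $n$ is large enough and $b \le c n^{1/m(H)}$, then Waiter can force at least $\gamma n^{v(H)}/b^{e(H)}$ copies of $H$ in the $b$-Waiter-Client game on $K_n$.
\end{theorem}

We know of two earlier proofs. The original one \cite{Nen} is an induction on $e(H)$ which carries, besides the lower bound, two families of upper bounds on subgraph counts. In each step it selects an extremal subgraph, finds many useful edges with the Paley-Zygmund inequality, removes two kinds of exceptional edges, and avoids a third kind during play. Recently, Nenadov \cite{Nen26} proved the much more general result that Waiter can force any non-trivial increasing property with threshold probability $p_c$ as long as $b \le 1/(128 p_c)$. Together with Chebyshev's inequality for the number of copies of $H$, this also implies Theorem \ref{thm:main}. That proof uses influences of Boolean functions, the Poincar\'e inequality, dyadic pigeonholing and a probabilistic construction of each offer. It does not address the upper bounds or the polynomial running time obtained in \cite{Nen}.

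Here we give a simpler proof which yields all of these conclusions. The point is that the upper and lower bounds can be handled separately. Waiter chooses each offer from a \emph{block} which is a constant factor larger than $b$. The choice \emph{within} the blocks secures all the upper bounds at once, no matter what the blocks are. The choice \emph{of} the blocks then secures the lower bound, no matter which edge Client takes from each of them.

From \cite{Nen} we keep the plan of building $H$ one edge at a time in a blow-up of $H$, and the use of overlapping pairs of copies to bound a second moment, an idea traced there to R\"odl and Ruci\'nski \cite{RR}. Our potential is of Erd\H{o}s-Selfridge type \cite{ES}. Potentials were used in these games by Beck \cite{Beck} and Bednarska-Bzd\k{e}ga \cite{Bed}, and the rule of offering the $b$ least dangerous elements appears in the proof of \cite[Theorem 3.1]{BHL}. Comparing each block of a sorted list with the next one is a standard device, familiar for instance from bin packing \cite{FL}.

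\section{Proof of Theorem \ref{thm:main}} \label{sec:proof}

As in \cite{Nen}, we allow Waiter to stop the game early. This is harmless for Theorem \ref{thm:main}, since further rounds cannot destroy a copy of $H$. Throughout, $p = 1/b$.

Let $K_n^H$ be the graph obtained by replacing each vertex $u$ of $H$ with a set $V_u$ of $n$ vertices, and each edge of $H$ with a complete bipartite graph. A \emph{labelled copy} of a graph $F$ in $G$ is an injective homomorphism from $F$ to $G$. If $F \subseteq H$ and $G \subseteq K_n^H$, such a copy is \emph{canonical} if it maps each $u \in V(F)$ into $V_u$. We prove the following.

\begin{theorem} \label{thm:partite}
Let $H$ be a graph with $e(H) \ge 1$. There are $c, T, \gamma > 0$ such that if $b \le c n^{1/m(H)}$, then in the $b$-Waiter-Client game on $K_n^H$ Waiter can force Client's graph $G$ to contain
\begin{enumerate}[(A)]
    \item \label{lower} at least $\gamma n^{v(H)} p^{e(H)}$ canonical copies of $H$, and
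    \item \label{upper} at most $T n^{v(F)} p^{e(F)}$ labelled copies of each graph $F$ with $v(F) \le 2v(H)$.
\end{enumerate}
For fixed $H$, Waiter's strategy is deterministic and runs in time polynomial in $n$.
\end{theorem}

This contains the main theorem of \cite{Nen}, which is Theorem 2.1 there. Its property (P1) is \ref{lower}. Its properties (P2) and (P3) follow from \ref{upper} by taking $F$ to be, respectively, an induced subgraph of $H$, and two copies of $H$ glued along an induced subgraph. Theorem \ref{thm:main} follows, with smaller constants, by playing on a copy of $K_q^H$ in $K_n$, where $q = \lfloor n/v(H) \rfloor \ge n/(2v(H))$.

We start with the choice within the blocks. The lemma below says that Waiter can keep any weighted count of small sets within twice its expectation in a random set of density $p$.

\begin{lemma} \label{lem:blocks}
Let $\ell \in \mathbb{N}$, and let $\cR$ be a finite family, with repetitions allowed, of subsets $R$ of the board, each with size at most $\ell$ and a weight $w(R) \ge 0$. Suppose that before each round a block of $(2\ell+1)b$ elements is specified, which may depend on the play so far but is disjoint from all earlier blocks. Then Waiter can choose each offer inside the current block so that Client's set $G$ always satisfies
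$$
    \sum_{R \in \cR,\, R \subseteq G} w(R) \le 2 \sum_{R \in \cR} w(R)\, p^{|R|}.
$$
\end{lemma}

\begin{proof}
For a subset $G$ and an element $x$ of the board, let
$$
    \Phi(G) = \sum_{R} w(R)\, p^{|R \setminus G|}
    \qquad \text{and} \qquad
    \Phi_x(G) = \sum_{R \ni x} w(R)\, p^{|R \setminus G|}.
$$
Given the current set $G$ and block $B$, Waiter offers the $b$ elements $x \in B$ with the smallest values of $\Phi_x(G)$. If Client takes $x$, then each of the $2\ell b$ elements $y \in B$ which were not offered has $\Phi_y(G) \ge \Phi_x(G)$. Hence
$$
    \Phi(G \cup \{x\}) - \Phi(G) = (b-1)\, \Phi_x(G) \le \frac{1}{2\ell} \sum_{y \in B} \Phi_y(G).
$$
Sum this over all rounds up to any given moment, when Client's set is $G^*$. The blocks are disjoint and $\Phi_y(G) \le \Phi_y(G^*)$ for $G \subseteq G^*$, so
$$
    \Phi(G^*) - \Phi(\emptyset) \le \frac{1}{2\ell} \sum_{y} \Phi_y(G^*) \le \frac{1}{2}\, \Phi(G^*),
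$$
where the last step uses $|R| \le \ell$. Thus $\sum_{R \subseteq G^*} w(R) \le \Phi(G^*) \le 2\Phi(\emptyset)$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:partite}]
Write $h = v(H)$ and $k = e(H)$, and let $F$ range over the graphs with at most $2h$ vertices, up to isomorphism. Set
$$
    \ell = \binom{2h}{2}, \quad K = 2\ell+1, \quad s = Kb, \quad T = 2\sum_F h^{v(F)}, \quad \gamma = \frac{1}{2K^k}, \quad c = \frac{\gamma^2}{2^h K T}.
$$
For every $F$ and every labelled copy of $F$ in $K_n^H$, put the edge set of this copy into $\cR$ with weight $n^{-v(F)} p^{-e(F)}$. There are at most $(hn)^{v(F)}$ such copies, so $2\sum_R w(R) p^{|R|} \le T$. Waiter plays according to Lemma \ref{lem:blocks}, and therefore \ref{upper} holds at all times. It remains to choose the blocks, each of size $s$, so that \ref{lower} holds at the end.

Let $e_1, \ldots, e_k$ be the edges of $H$, let $H_i$ be the spanning subgraph of $H$ with edges $e_1, \ldots, e_i$, and let $X_i$ consist of the $n^2$ edges of $K_n^H$ which replace $e_i$. The game has $k$ stages, and stage $i$ is played on $X_i$. Let $N_i$ be the number of canonical copies of $H_i$ in $G$ after stage $i$, so that $N_0 = n^h$.

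At the start of stage $i$, for $x \in X_i$ let $d(x)$ be the number of canonical copies of $H_{i-1}$ in $G$ which contain both ends of $x$. Then $N_{i-1} = \sum_{x \in X_i} d(x)$, and $N_i$ will be the sum of $d(x)$ over the edges which Client takes in this stage. Waiter lists $X_i$ in non-increasing order of $d$, cuts the list into consecutive blocks of size $s$, with fewer than $s$ edges left over at the end, and plays one round in each block.

The edge which Client takes from a block has $d$-value at least that of each edge in the next block or, in the case of the last block, of each leftover edge. So $sN_i$ is at least the sum of all the $d$-values except the $s$ largest. By the Cauchy-Schwarz inequality,
\begin{equation} \label{eq:sort}
    s N_i \ge N_{i-1} - \Big( s \sum_{x \in X_i} d(x)^2 \Big)^{1/2}.
\end{equation}

The sum in \eqref{eq:sort} counts ordered pairs of canonical copies of $H_{i-1}$ in $G$ which agree on both ends of $e_i$. Consider the pairs which agree precisely on a given set $U \subseteq V(H)$, and let $J = H_i[U]$, so that $e_i \in E(J)$. These pairs are distinct labelled copies of the graph obtained by gluing two copies of $H_{i-1}$ along $U$. This graph has $2h - v(J)$ vertices and $2(i-1) - (e(J)-1)$ edges. Moreover, $n^{v(J)} p^{e(J)} \ge (n^{1/m(H)} p)^{e(J)} \ge 1/c$, since $e(J) \ge 1$ and $c \le 1$. By \ref{upper}, the number of these pairs is thus at most
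$$
    T n^{2h - v(J)} p^{2i-1-e(J)} \le c\,T n^{2h} p^{2i-1}.
$$
There are at most $2^h$ choices for $U$, so
\begin{equation} \label{eq:second}
    s \sum_{x \in X_i} d(x)^2 \le Kb \cdot 2^h c\,T n^{2h} p^{2i-1} = \big( \gamma N_0\, p^{i-1} \big)^2.
\end{equation}
Substituting \eqref{eq:second} into \eqref{eq:sort} and multiplying by $s^{i-1}$ gives $s^i N_i \ge s^{i-1} N_{i-1} - \gamma K^{i-1} N_0$. Summing over $i$, we obtain
\begin{equation} \label{eq:final}
    s^k N_k \ge (1 - \gamma K^k) N_0 = N_0/2, \qquad \text{that is,} \qquad N_k \ge \gamma N_0\, p^k.
\end{equation}
This is \ref{lower}. Finally, Waiter only has to compute and sort the numbers $d(x)$ and $\Phi_x(G)$. Each of them is a sum of $O(n^{2h})$ explicit terms, so the strategy runs in polynomial time.
\end{proof}

\section{Concluding remarks} \label{sec:concluding}

The lower bound uses the graph $H$ only through \eqref{eq:second}, so the same proof gives a general criterion of the kind asked for at the end of \cite{Nen}. Let the board be partitioned into sets $X_1, \ldots, X_k$, and let $\cF$ be a family of sets with exactly one element in each part. Put
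$$
    \mu = |\cF|\, p^k \qquad \text{and} \qquad \Delta = \sum_{A \cap A' \ne \emptyset} p^{|A \cup A'|},
$$
where the sum is over ordered pairs of members of $\cF$, including those with $A = A'$. Let $K = 4k+1$ and $\gamma = 1/(2K^k)$. \emph{If $\Delta \le \gamma^2 \mu^2/(2kK)$, then Waiter can force Client's set to contain at least $\gamma\mu$ members of $\cF$.}

To see this, let $N_i$ count the members of $\cF$ whose first $i$ elements belong to Client after stage $i$, so that $N_0 = |\cF|$. For $x \in X_i$, let $d(x)$ be the number of members counted by $N_{i-1}$ which contain $x$. Waiter forms blocks of size $s = Kb$ as before, which gives \eqref{eq:sort}, and uses Lemma \ref{lem:blocks} with $\ell = 2k$ and the following family. For each $i$ and each pair $(A,A')$ with a common element in $X_i$, it contains the set $R = (A \cup A') \cap (X_1 \cup \dots \cup X_{i-1})$ with weight $p^{2(k-i)+1}$. Since $w(R) p^{|R|} \le p^{|A \cup A'|}$, the lemma gives $p^{2(k-i)+1} \sum_{x \in X_i} d(x)^2 \le 2k\Delta$. Hence $s\sum_{x \in X_i} d(x)^2 \le (\gamma N_0 p^{i-1})^2$, and \eqref{eq:final} follows.

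For example, fix $k \ge 3$, split $\{1, \ldots, n\}$ into $k$ intervals of nearly equal length, and let $\cF$ consist of the $\Theta(n^2)$ arithmetic progressions with one term in each interval. Two distinct members share at most one term, so $\Delta = O(n^3 p^{2k-1} + n^2 p^k)$. Waiter can therefore force $\Omega(n^2/b^k)$ progressions of length $k$ whenever $b \le c n^{2/k}$, for a small constant $c = c(k) > 0$, as was observed in \cite{Nen}.

Our argument loses a factor of $K$ in every stage, and is suited only to winning sets of bounded size. In particular, it does not recover the general theorem of \cite{Nen26}, whose constant is absolute.

\end{document}
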